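\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n}_{+}}
\newcommand{\VL}{\mathrm{V}\mathscr{L}^{2,n}_{(1+|\log r|)^{-1}}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\WT}{W^{d,2}_{T}}
\newcommand{\Ws}{W^{d^{\ast},2}}
\newcommand{\ds}{d^{\ast}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}

\title{A first order proof of the BMO estimates for\\ Hodge-Maxwell systems with discontinuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar and Sil proved up to the boundary $\BMO$ estimates for Hodge-Maxwell systems whose anisotropic coefficients are small multipliers of $\BMO$. We give a short, self-contained proof of their theorems, for vector-valued forms of any degree on $C^{2}$ domains in any dimension. The estimates for $u$, $du$ and $\nabla u$ all follow from one estimate for a first order system, which is proved with the div-curl lemma and an induction over scales. The argument needs no changes of gauge, no comparison problems, no approximation of the coefficients and no $L^{p}$ theory, and it quotes no elliptic regularity theorem.
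\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{n}$ be open and bounded with $C^{2}$ boundary. The Hodge-Maxwell system for an $\R^{N}$-valued $k$-form $u$ is
\begin{equation}\label{HM}
\left\lbrace\begin{aligned}
\ds(A(x)du)&=\lambda B(x)u-\lambda G+\ds F&&\text{ in }\Omega,\\
\ds(B(x)u)&=\ds G&&\text{ in }\Omega,\\
\nu\wedge u&=\nu\wedge u_{0}&&\text{ on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $A$ and $B$ are bounded, uniformly elliptic matrix fields. For $k=0$ it is a Dirichlet problem in divergence form. For $n=3$ and $k=1$ it describes a time-harmonic electric field in an anisotropic medium.

When $A$ and $B$ are the identity, the regularity theory of \eqref{HM} is part of classical Hodge theory \cite{Morrey,CDK}. Regular anisotropic coefficients were treated by Sil \cite{Sil} and by Sengupta and Sil \cite{SenguptaSil}. In three dimensions, Alberti \cite{Alberti} obtained H\"older estimates by reducing Maxwell's equations to scalar ones. For $k=0$, Acquistapace \cite{Acq} showed that $F\in\BMO$ implies $\nabla u\in\BMO$ if the mean oscillation of $A$ on balls of radius $r$ is $o(1/|\log r|)$. This class of coefficients, denoted by $L^{\infty}\cap\VL$, contains discontinuous functions. Kumar and Sil \cite{KS} extended his result to \eqref{HM}.

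The purpose of this article is to give a simpler proof of the main results of \cite{KS}. Theorem \ref{thmAB} below contains their Theorems 27 and 29, which bound $u$ and $du$ in $\BMO$. Theorem \ref{thmA} contains their Theorems 21 and 24, which bound $\nabla u$ when $B$ is the identity. Their application to Maxwell's equations follows as well.

\begin{theorem}[Kumar--Sil]\label{thmMaxwell}
Let $\Omega\subset\R^{3}$ be open, bounded and $C^{2}$, and let $\omega\in\R\setminus\{0\}$. Let $\varepsilon,\mu\in L^{\infty}\cap\VL(\Omega;\R^{3\times3})$ be uniformly Legendre elliptic, and let $J_{e},J_{m},E_{0},\curl E_{0}\in\BMO(\Omega;\mathbb{C}^{3})$. If $E,H\in L^{2}(\Omega;\mathbb{C}^{3})$ solve
\begin{equation*}
\left\lbrace\begin{aligned}
\curl H&=i\omega\varepsilon E+J_{e}&&\text{ in }\Omega,\\
\curl E&=-i\omega\mu H+J_{m}&&\text{ in }\Omega,\\
\nu\times E&=\nu\times E_{0}&&\text{ on }\partial\Omega
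\end{aligned}\right.
\end{equation*}
weakly, then $E,H\in\BMO$ and
\[
\|(E,H)\|_{\BMO}\le C\left(\|E\|_{L^{2}}+\|(J_{e},J_{m},E_{0},\curl E_{0})\|_{\BMO}\right).
\]
Here the $\BMO$ norm includes the $L^{2}$ norm, and $C$ depends only on $\Omega$, $\omega$ and the bounds, ellipticity constants and oscillation moduli of $\varepsilon$ and $\mu$.
\end{theorem}

The proof in \cite{KS}, the only one we know of, works with the second order equation in the gauge $\ds u=0$. It passes between several weak formulations and solves comparison problems on balls and half balls. Flattening the boundary disturbs the gauge and creates an extra second order term. The resulting estimate is an a priori one, so the coefficients are approximated by smooth ones and the regularity theory of \cite{Sil} is invoked. The term $\lambda Bu$ then requires a Hodge decomposition, interpolation and an $L^{p}$ bootstrap.

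We avoid these steps by studying the first order problem
\begin{equation}\label{first}
|dw|+|\ds(Aw-F)|\le K(|w|+|F|)\ \text{ in }\Omega,\qquad\nu\wedge w=0\ \text{ on }\partial\Omega,
\end{equation}
for forms $w$ of mixed degree. It involves no gauge, and it keeps its shape when the boundary is flattened. Theorem \ref{key} says that an $L^{2}$ solution is in $\BMO$ if $F$ is. With $U=u-u_{0}$, the choice $w=U+dU$ gives the estimates for $u$ and $du$ at once, for every $\lambda$. The choice $w=d(X\ip U)$, with $X$ tangent to $\partial\Omega$, gives the estimate for $\nabla u$. One constant in the proof is obtained by compactness and is therefore not explicit.

The individual tools are known, and our contribution is this route through them. The cancellation between the logarithmic growth of averages and the oscillation of $A$ is Acquistapace's idea \cite{Acq}. Our induction on two sequences is close to the interior argument of Nguyen \cite{Nguyen} for $k=0$, which builds on Li \cite{Li}. Decay by compactness is used as in \cite{AL,BW}. The div-curl lemma and its Fourier proof are due to Murat and Tartar \cite{Murat,Tartar}; see \cite{RRT} for forms and \cite{Pauly} for versions up to the boundary. Flattening, reflection and the recovery of normal derivatives from tangential ones appear in the $L^{2}$ theory of Kuhn and Pauly \cite{KP}. Apart from textbook facts, we prove what we use.

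Section \ref{secNot} fixes notation and Section \ref{secFS} collects the facts about function spaces. The estimate for \eqref{first} is proved in Section \ref{secCE}, and the main results are deduced in Section \ref{secMR}.

\section{Notations}\label{secNot}

Throughout, $n\ge2$, $N\ge1$, $0\le k\le n$, and $\Omega\subset\R^{n}$ is open, bounded and $C^{2}$, with outward unit normal $\nu$.
\begin{itemize}
\item We put $\varLambda^{k}=\Lambda^{k}\R^{n}\otimes\R^{N}$ and $\varLambda=\bigoplus_{k}\varLambda^{k}$, with $\varLambda^{-1}=\varLambda^{n+1}=\{0\}$. Forms take values in $\varLambda$ unless a degree is specified. Vectors are identified with $1$-forms, and $\xi\ip{}$ is the adjoint of $\xi\wedge{}$. For $\xi,\zeta\in\R^{n}$ and $a\in\varLambda$,
\begin{equation}\label{anti}
\xi\ip(\zeta\wedge a)+\zeta\wedge(\xi\ip a)=(\xi\cdot\zeta)\,a.
\end{equation}
Hence $|\xi|^{2}\langle a;b\rangle=\langle\xi\wedge a;\xi\wedge b\rangle+\langle\xi\ip a;\xi\ip b\rangle$. It follows that $|\xi\wedge a|,|\xi\ip a|\le|\xi||a|$ and that
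\begin{equation}\label{alg}
|\xi|\,|\langle a;b\rangle|\le|\xi\wedge a|\,|b|+|a|\,|\xi\ip b|.
\end{equation}
The same holds for complex $a,b$ and the Hermitian product.

\item The operators $d=\sum_{i}e_{i}\wedge\partial_{i}$ and $\ds=-\sum_{i}e_{i}\ip\partial_{i}$ act in the sense of distributions. For a vector field $X$ we write $\partial_{X}=\sum_{i}X_{i}\partial_{i}$.

\item Matrices carry the Hilbert-Schmidt norm. A measurable matrix field $A$ is \emph{$(\gamma,M)$-elliptic} if $|A(x)|\le M$ and $\langle A(x)a;a\rangle\ge\gamma|a|^{2}$ for all $a$ and a.e.\ $x$. It is \emph{uniformly Legendre elliptic}, or just \emph{elliptic}, if this holds for some $\gamma,M>0$. Symmetry is not assumed.

\item We write $\Rp=\{x_{n}>0\}$, $\Omega_{r}(x)=\Omega\cap B_{r}(x)$, $D_{r}(x)=\Rp\cap B_{r}(x)$ and $\ell(r)=1+|\log r|$. Note that $|\Omega_{r}(x)|\ge c(\Omega)r^{n}$ for $x\in\Omega$ and $r\le1$.

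\item The $L^{2}$ norm is $\|\cdot\|_{2}$, the mean of $f$ over $S$ is $(f)_{S}$, and
\[
m(f;S)=\Big(\fint_{S}|f|^{2}\Big)^{1/2},\qquad\osc(f;S)=m(f-(f)_{S};S)=\min_{c}m(f-c;S).
\]
\end{itemize}

\section{Function spaces}\label{secFS}

\subsection{Weak formulations}

For an open set $O$, let $W^{d,2}(O)$ and $\Ws(O)$ consist of the $w\in L^{2}(O)$ with $dw\in L^{2}(O)$ and $\ds w\in L^{2}(O)$, respectively. Let $\WT(O)$ be the closure of $C^{\infty}_{c}(O)$ in $W^{d,2}(O)$. For $O=\Omega$ and $O=\Rp$ we have three standard facts.
\begin{enumerate}[(T1)]
\item $w\in\WT(O)$ if and only if its extension by zero is in $W^{d,2}(\R^{n})$.
\item A form $w\in W^{1,2}(O)$ is in $\WT(O)$ if and only if $\nu\wedge w=0$ on $\partial O$.
\item If $w\in\WT(O)$, then $dw\in\WT(O)$, and $\int_{O}\langle dw;v\rangle=\int_{O}\langle w;\ds v\rangle$ for all $v\in\Ws(O)$.
\end{enumerate}
For (T1), localize, translate into $O$ and mollify. Then (T2) follows from the divergence theorem, and (T3) holds by density.

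A \emph{weak solution} of \eqref{HM} is a form $u\in u_{0}+\WT(\Omega;\varLambda^{k})$ which satisfies both equations in the sense of distributions. Here $u_{0}\in W^{d,2}(\Omega;\varLambda^{k})$.

\subsection{Flattening the boundary}\label{secFlat}

Every $x_{0}\in\overline{\Omega}$ has a \emph{chart}. By this we mean a volume preserving $C^{2}$ diffeomorphism $\Phi$ of $\R^{n}$ and a ball $B_{2\rho}(y_{0})$ such that $\Phi^{\pm1}$ have bounded first and second derivatives, $\Phi(y_{0})=x_{0}$, and
\[
\Phi(D_{2\rho}(y_{0}))=\Omega\cap\Phi(B_{2\rho}(y_{0})).
\]
At an interior point take a translation. At a boundary point take $y\mapsto(y',y_{n}+\varphi(y'))$, with a suitable $\varphi\in C^{2}_{c}(\R^{n-1})$, followed by a rigid motion. We fix finitely many charts such that the sets $\Phi(B_{\rho}(y_{0}))$ cover $\overline{\Omega}$.

The pullback has the form $\Phi^{\ast}w=J\,(w\circ\Phi)$, where the matrix fields $J^{\pm1}$ are $C^{1}$, bounded and Lipschitz. Put $\Phi^{\sharp}v=J^{-\top}(v\circ\Phi)$, so that $\langle\Phi^{\ast}w;\Phi^{\sharp}v\rangle=\langle w;v\rangle\circ\Phi$. Then
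\begin{equation}\label{flat}
d\Phi^{\ast}w=\Phi^{\ast}dw,\qquad\ds\Phi^{\sharp}v=\Phi^{\sharp}\ds v,\qquad\Phi^{\sharp}(Aw)=\tilde{A}\,\Phi^{\ast}w,
\end{equation}
where $\tilde{A}=J^{-\top}(A\circ\Phi)J^{-1}$ is elliptic if $A$ is. The second identity follows from the first by testing with $\Phi^{\ast}\phi$, $\phi\in C^{1}_{c}$, and changing variables.

\subsection{Div-curl, Gaffney and Poincar\'e type inequalities}

\begin{lemma}\label{half}
\begin{enumerate}[(a)]
\item Let $w_{j}$ be bounded in $\WT(\Rp)$ and let $v_{j}$ be bounded in $\Ws(\Rp)$. If the $w_{j}$ vanish outside a fixed ball and $w_{j}\rightharpoonup0$ in $L^{2}$, then $\int_{\Rp}\langle w_{j};v_{j}\rangle\to0$.
\item Let $A$ be $(\gamma,M)$-elliptic and Lipschitz on $\Rp$. If $w\in\WT(\Rp)$ and $v=Aw\in\Ws(\Rp)$, then $w\in W^{1,2}(\Rp)$ and
\[
\|\nabla w\|_{2}\le C(n,N,\gamma,M,\operatorname{Lip}A)\left(\|w\|_{2}+\|dw\|_{2}+\|\ds v\|_{2}\right).
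\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $w\in\WT(\Rp)$ and $v\in\Ws(\Rp)$. Extend $w$ by zero. Extend $v$ to $\{x_{n}<0\}$ by $-\sigma^{\ast}v$, where $\sigma(x)=(x',-x_{n})$. If $\phi\in C^{\infty}_{c}(\R^{n})$, then $\phi-\sigma^{\ast}\phi\in\WT(\Rp)$ by (T2), so
\[
\int_{\R^{n}}\langle v;d\phi\rangle=\int_{\Rp}\langle v;d(\phi-\sigma^{\ast}\phi)\rangle=\int_{\Rp}\langle\ds v;\phi-\sigma^{\ast}\phi\rangle.
\]
Thus this extension commutes with $\ds$. Plancherel's theorem and \eqref{alg} give
\begin{equation}\label{fourier}
\Big|\int_{\Rp}\langle w;v\rangle\Big|\le\int_{\R^{n}}|\langle\hat{w};\hat{v}\rangle|\,d\xi,\qquad
|\langle\hat{w};\hat{v}\rangle|\le\frac{|\widehat{dw}|\,|\hat{v}|+|\hat{w}|\,|\widehat{\ds v}|}{|\xi|}.
\end{equation}

(a) By \eqref{fourier}, the frequencies $|\xi|>t$ contribute at most $C/t$, uniformly in $j$. On $|\xi|\le t$ we have $\hat{w}_{j}\to0$ pointwise and boundedly, hence in $L^{2}$. Let $j\to\infty$ and then $t\to\infty$.

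(b) Let $Z=\|w\|_{2}+\|dw\|_{2}+\|\ds v\|_{2}$. For $y$ with $y_{n}=0$ put $\Delta_{y}f=f(\cdot+y)-f$. This commutes with both extensions, and $|\widehat{\Delta_{y}f}|\le|y||\xi||\hat{f}|$. So \eqref{fourier}, applied to $\Delta_{y}w$ and $\Delta_{y}v$, gives
\[
\Big|\int_{\Rp}\langle\Delta_{y}w;\Delta_{y}v\rangle\Big|\le C|y|Z\left(\|\Delta_{y}w\|_{2}+\|\Delta_{y}v\|_{2}\right).
\]
Since $\|\Delta_{y}v-A\Delta_{y}w\|_{2}\le C|y|Z$, ellipticity yields
\[
\gamma\|\Delta_{y}w\|_{2}^{2}\le C|y|Z\left(\|\Delta_{y}w\|_{2}+|y|Z\right).
\]
Hence $\|\partial_{i}w\|_{2}+\|\partial_{i}v\|_{2}\le CZ$ for $i<n$. Now let $T(x)a=(e_{n}\wedge a,\ e_{n}\ip A(x)a)$. Then
\begin{equation}\label{normal}
\partial_{n}(Tw)=\Big(dw-\sum_{i<n}e_{i}\wedge\partial_{i}w,\ -\ds v-\sum_{i<n}e_{i}\ip\partial_{i}v\Big),
\end{equation}
so $\|Tw\|_{W^{1,2}}\le CZ$. By \eqref{alg} with $\xi=e_{n}$ and $b=Aa$, we have $\gamma|a|\le(M+1)|Ta|$. Thus $T$ has the bounded Lipschitz left inverse $(T^{\top}T)^{-1}T^{\top}$, and (b) follows.
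\end{proof}

Let $\mathcal{Z}^{k}$ be the space of closed forms in $\WT(\Omega;\varLambda^{k})$, which is closed in $L^{2}$. Let $\mathcal{E}^{k}=d\WT(\Omega;\varLambda^{k-1})\subset\mathcal{Z}^{k}$, and let $\mathcal{H}^{k}_{T}=\{h\in\mathcal{Z}^{k}:\ds h=0\}$ be the space of harmonic fields. A $k$-form $v\in L^{2}$ satisfies $\ds v=0$ if and only if $v\perp\mathcal{E}^{k}$.

\begin{proposition}\label{gaffney}
\begin{enumerate}[(a)]
\item Every $w\in\WT(\Omega)\cap\Ws(\Omega)$ is in $W^{1,2}(\Omega)$, and $\|\nabla w\|_{2}\le C(\|w\|_{2}+\|dw\|_{2}+\|\ds w\|_{2})$.
\item Every element of $\mathcal{E}^{k+1}$ equals $d\alpha$ for some $\alpha\in\WT(\Omega;\varLambda^{k})$ with $\ds\alpha=0$ and $\|\alpha\|_{2}\le C\|d\alpha\|_{2}$. In particular, $\mathcal{E}^{k+1}$ is closed in $L^{2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use a partition of unity, \eqref{flat} and Lemma \ref{half}(b) with the coefficient $J^{-\top}J^{-1}$. For (b), choose the primitive $\alpha$ orthogonal to $\mathcal{Z}^{k}$, so that $\ds\alpha=0$. If the inequality failed for such $\alpha$, then (a) and Rellich's theorem would produce a unit vector in $\mathcal{Z}^{k}\cap(\mathcal{Z}^{k})^{\perp}$.
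\end{proof}

The proposition also shows that our harmonic fields and weak formulations agree with those of \cite{KS}.

\subsection{Mean oscillation spaces}

For $s\in\{0,\frac12\}$ and a function $f$ on $\Omega$, define
\begin{align*}
\|f\|_{(s)}&=\|f\|_{2}+\sup_{x\in\Omega,\ 0<r\le1}r^{s}\osc(f;\Omega_{r}(x)),\\
\Theta^{f}(r)&=\sup_{x\in\Omega,\ 0<t\le r}\ell(t)\osc(f;\Omega_{t}(x)).
\end{align*}
By the John-Nirenberg inequality, $\|f\|_{(0)}$ is equivalent to $\|f\|_{2}+[f]_{\BMO(\Omega)}$, and we set $\|f\|_{\BMO}=\|f\|_{(0)}$. The weaker norm $\|\cdot\|_{(1/2)}$ is needed only for the estimate of $\nabla u$. A bounded $f$ belongs to $\VL(\Omega)$ if $\Theta^{f}(r)\to0$ as $r\to0$.

For $S\subset S'$, a constant $c$ and a bounded matrix field $a$, we have
\begin{align}
m(f;S)&\le|c|+(|S'|/|S|)^{1/2}\,m(f-c;S'),\label{sub}\\
\osc(af;S)&\le\|a\|_{\infty}\osc(f;S)+\osc(a;S)\,m(f;S).\label{prod}
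\end{align}
The second follows from $af-(a)_{S}(f)_{S}=a(f-(f)_{S})+(a-(a)_{S})(f)_{S}$. The next lemma is classical. Part (b) is the easy half of the multiplier theorem of \cite{Janson}, and part (c) is a form of Morrey's lemma.

\begin{lemma}\label{osc}
\begin{enumerate}[(a)]
\item $m(f;\Omega_{r}(x))\le Cr^{-s}\ell(r)\|f\|_{(s)}$ for $x\in\Omega$ and $r\le1$.
\item $\|af\|_{(s)}\le C(\|a\|_{\infty}+\Theta^{a}(1))\|f\|_{(s)}$.
\item $\|f\|_{\infty}\le C(\|f\|_{2}+\|\nabla f\|_{(1/2)})$ for $f\in W^{1,2}(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sub} with $c=(f)_{\Omega_{t}(x)}$, we have $m(f;\Omega_{t/2}(x))\le m(f;\Omega_{t}(x))+Ct^{-s}\|f\|_{(s)}$. Summing over the at most $C\ell(r)$ dyadic steps between $r$ and $1$ gives (a). Part (b) follows from (a) and \eqref{prod}. For (c), recall that on a domain with the cone property \cite[Chapter 4]{AF},
\[
|f(x)|\le C\|f\|_{L^{1}}+C\int_{\Omega}|x-y|^{1-n}|\nabla f(y)|\,dy\qquad\text{for a.e. }x.
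\]
By (a), the shell $r/2\le|x-y|<r$ contributes at most $Cr^{1/2}\ell(r)\|\nabla f\|_{(1/2)}$. This is summable over $r=2^{-j}$, $j\ge0$.
\end{proof}

\section{Crucial estimates}\label{secCE}

\subsection{Boundary estimates}

Interior and boundary balls are treated together. Call $w\in L^{2}(D_{r}(x))$ \emph{admissible in $B_{r}(x)$} if its extension by zero is in $W^{d,2}(B_{r}(x))$. In that case $\eta w\in\WT(\Rp)$ for all $\eta\in C^{\infty}_{c}(B_{r}(x))$, by (T1). A Lipschitz form is admissible if and only if $e_{n}\wedge w=0$ on the possibly empty set $B_{r}(x)\cap\partial\Rp$. Define the excess
\[
\psi(w;x,r)=\min\left\lbrace m(w-c;D_{r}(x)):c\text{ a constant form admissible in }B_{r}(x)\right\rbrace.
\]
The minimizing $c$ is an orthogonal projection of $w$, so
\begin{equation}\label{proj}
|c|\le m(w;D_{r}(x)),\qquad\osc(w;D_{r}(x))\le\psi(w;x,r)\le m(w;D_{r}(x)).
\end{equation}

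\begin{lemma}[Constant coefficients]\label{const}
Let $A_{0}$ be a constant $(\gamma,M)$-elliptic matrix and let $x\in\overline{\Rp}$. If $h$ is admissible in $B_{3/4}(x)$, with $dh=0$ and $\ds(A_{0}h)=0$ in $D_{3/4}(x)$, then
\[
\|\nabla h\|_{L^{\infty}(D_{1/2}(x))}\le C(n,N,\gamma,M)\|h\|_{L^{2}(D_{3/4}(x))}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{half}(b), applied to $\eta h$ with a cutoff $\eta$, gives $\|\nabla h\|_{L^{2}(D_{t}(x))}\le C_{t,t'}\|h\|_{L^{2}(D_{t'}(x))}$ for $t<t'\le3/4$. For $i<n$, the derivative $\partial_{i}$ commutes with extension by zero. So $\partial_{i}h$ is admissible in $B_{t}(x)$ and solves the same system. By induction, tangential derivatives of all orders are controlled in $L^{2}(D_{5/8}(x))$. By \eqref{normal}, $\partial_{n}h$ is a constant coefficient combination of the $\partial_{i}h$ with $i<n$. Hence all derivatives are controlled, and the Sobolev embedding on $\Rp$, applied to $\eta h$, finishes the proof.
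\end{proof}

\begin{lemma}[Decay]\label{decay}
There exist $\tau\in(0,\frac14]$ and $\delta>0$, depending only on $n,N,\gamma,M$, with the following property. Let $x\in\Rp$ and $D=D_{r}(x)$. Let $A$ be $(\gamma,M)$-elliptic on $D$ with $\osc(A;D)\le\delta$. If $w$ is admissible in $B_{r}(x)$ and $v=Aw-F\in\Ws(D)$, then
\begin{multline*}
\psi(w;x,\tau r)\le\tfrac14\psi(w;x,r)\\
+\delta^{-1}\big[\osc(A;D)\,m(w;D)+\osc(F;D)+r\,m(dw;D)+r\,m(\ds v;D)\big].
\end{multline*}
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. It suffices to prove
\begin{equation}\label{reduced}
\psi(w;x,\tau)\le\tfrac14m(w;D)+\delta^{-1}\big[m(F;D)+m(dw;D)+m(\ds v;D)\big].
\end{equation}
Indeed, let $c$ realize $\psi(w;x,1)$. Replace $w$ by $w-c$ and $F$ by $F-(F)_{D}-(A-(A)_{D})c$. This changes $v$ by a constant and leaves $\psi(w;x,\tau)$ unchanged, so \eqref{reduced} and \eqref{proj} give the lemma.

Let $C_{0}$ be $4|B_{1}|^{1/2}$ times the constant of Lemma \ref{const}, and put $\tau=\min\{\frac14,\frac{1}{4C_{0}}\}$. Suppose that for each $j$ the data $x_{j},A_{j},w_{j},F_{j},v_{j}$ violate \eqref{reduced} with $\delta=1/j$. Normalize them so that $\psi(w_{j};x_{j},\tau)=1$. Then $m(w_{j};D_{1}(x_{j}))\le4$, and the $L^{2}(D_{1}(x_{j}))$ norms of
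\[
F_{j},\qquad dw_{j},\qquad\ds v_{j},\qquad A_{j}-(A_{j})_{D_{1}(x_{j})}
\]
tend to zero. We may assume $x_{j}=t_{j}e_{n}$ with $0<t_{j}\le1$: translate horizontally, and also vertically if $B_{1}(x_{j})\subset\Rp$. Along a subsequence, $x_{j}\to z\in\overline{\Rp}$ and
\[
B_{\tau}(x_{j})\subset B_{1/2}(z)\subset B_{3/4}(z)\subset B_{1}(x_{j}).
\]
Along a further subsequence, $A_{j}$ converges a.e.\ in $D_{3/4}(z)$ to a constant $(\gamma,M)$-elliptic matrix $A_{0}$, and $w_{j}\rightharpoonup h$ in $L^{2}(D_{3/4}(z))$. As the $A_{j}$ are uniformly bounded, $v_{j}\rightharpoonup A_{0}h$. Hence $h$ satisfies the hypotheses of Lemma \ref{const}, and $|\nabla h|\le C_{0}$ on $D_{1/2}(z)$.

Take $\eta\in C^{\infty}_{c}(B_{3/4}(z))$ with $\eta=1$ on $B_{1/2}(z)$. Ellipticity of $A_{j}$ gives
\begin{multline*}
\gamma\int_{\Rp}\eta^{2}|w_{j}-h|^{2}\le\int_{\Rp}\langle\eta(w_{j}-h);\eta(v_{j}-A_{0}h)\rangle\\
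+\int_{\Rp}\eta^{2}\langle w_{j}-h;F_{j}-(A_{j}-A_{0})h\rangle.
\end{multline*}
The first integral on the right tends to zero by Lemma \ref{half}(a). So does the second, since $(A_{j}-A_{0})h\to0$ in $L^{2}$ by dominated convergence. Thus $w_{j}\to h$ strongly in $L^{2}(D_{1/2}(z))$.

Choose $z_{j}\in B_{\tau}(x_{j})\cap\partial\Rp$ if this set is nonempty, and $z_{j}=x_{j}$ otherwise. The constant $h(z_{j})$ is then admissible in $B_{\tau}(x_{j})$. Therefore
\[
1=\psi(w_{j};x_{j},\tau)\le m(w_{j}-h;D_{\tau}(x_{j}))+2C_{0}\tau\le o(1)+\tfrac12,
\]
which is a contradiction.
\end{proof}

\subsection{Global estimates}

\begin{theorem}\label{key}
Let $A\in L^{\infty}\cap\VL(\Omega)$ be $(\gamma,M)$-elliptic on $\varLambda$. Let $s\in\{0,\frac12\}$ and $\|F\|_{(s)}<\infty$. Suppose that $w\in\WT(\Omega)$ and $v=Aw-F\in\Ws(\Omega)$ satisfy
\[
|dw|+|\ds v|\le K(|w|+|F|)\qquad\text{a.e. in }\Omega.
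\]
Then $\|w\|_{(s)}\le C(\|w\|_{2}+\|F\|_{(s)})$, where $C=C(\Omega,N,K,\gamma,M,\Theta^{A})$.
\end{theorem}

\begin{proof}
Every $x\in\Omega$ equals $\Phi(y)$, with $y\in D_{\rho}(y_{0})$, for one of the charts of Section \ref{secFlat}. No constant below depends on $y$. Let $L\ge1$ be a Lipschitz constant for $\Phi^{\pm1}$ and write $D_{r}=D_{r}(y)$. For $r\le\min\{\rho,1/L\}$,
\begin{equation}\label{incl}
\Omega_{r/L}(x)\subset\Phi(D_{r})\subset\Omega_{Lr}(x),
\end{equation}
and these sets have comparable measures.

Put $\tilde{w}=\Phi^{\ast}w$, $\tilde{v}=\Phi^{\sharp}v$ and $\tilde{F}=\Phi^{\sharp}F$. By \eqref{flat} and (T1), $\tilde{w}$ is admissible in $B_{r}(y)$, $\tilde{v}=\tilde{A}\tilde{w}-\tilde{F}$, and $|d\tilde{w}|+|\ds\tilde{v}|\le C(|\tilde{w}|+|\tilde{F}|)$. Since $J^{\pm1}$ are Lipschitz, \eqref{prod}, \eqref{incl} and Lemma \ref{osc}(a) give
\[
\osc(\tilde{A};D_{r})+r\le\frac{\vartheta(r)}{\ell(r)},\qquad\osc(\tilde{F};D_{r})+r\,m(\tilde{F};D_{r})\le Cr^{-s}\|F\|_{(s)},
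\]
where $\vartheta(r)=C(\Theta^{A}(Lr)+r\ell(r))$ tends to zero with $r$.

Write $\psi(r)=\psi(\tilde{w};y,r)$ and $m(r)=m(\tilde{w};D_{r})$. Let $\tau,\delta$ be given by Lemma \ref{decay} for the ellipticity constants of $\tilde{A}$. Whenever $\vartheta(r)\le\delta$, we have
\begin{align}
\psi(\tau r)&\le\tfrac14\psi(r)+C_{1}\frac{\vartheta(r)}{\ell(r)}\,m(r)+C_{1}r^{-s}\|F\|_{(s)},\label{it1}\\
m(\tau r)&\le m(r)+C_{2}\psi(r).\label{it2}
\end{align}
The first inequality comes from Lemma \ref{decay}. The second comes from \eqref{sub} and \eqref{proj}, with $C_{2}=(2\tau^{-n})^{1/2}$.

Fix $R\le\min\{\rho,1/L\}$ such that $\vartheta\le\min\{\delta,(4C_{1}C_{2})^{-1}\}$ on $(0,R]$. Put $r_{j}=\tau^{j}R$ and $S=m(R)+2C_{1}\|F\|_{(s)}$. We claim that
\begin{equation}\label{ind}
\psi(r_{j})\le Sr_{j}^{-s},\qquad m(r_{j})\le C_{2}(j+1)Sr_{j}^{-s}\qquad\text{for all }j\ge0.
\end{equation}
This is clear for $j=0$. Assume it for $j$. Since $\ell(r_{j})\ge j+1$, \eqref{it1} gives $\psi(r_{j+1})\le(\frac14+\frac14+\frac12)Sr_{j}^{-s}$, while \eqref{it2} gives $m(r_{j+1})\le C_{2}(j+2)Sr_{j}^{-s}$. This proves \eqref{ind}.

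Finally, $w\circ\Phi=J^{-1}\tilde{w}$. So \eqref{incl}, \eqref{prod} and \eqref{ind} yield
\[
\osc(w;\Omega_{r_{j}/L}(x))\le C\left(\psi(r_{j})+r_{j}m(r_{j})\right)\le CSr_{j}^{-s}.
\]
For $r\le R/L$, choose $j$ with $r_{j+1}<Lr\le r_{j}$ to get $r^{s}\osc(w;\Omega_{r}(x))\le CS$. For $R/L<r\le1$, the oscillation is at most $C\|w\|_{2}$. Since $S\le C(\|w\|_{2}+\|F\|_{(s)})$, the theorem follows.
\end{proof}

Theorem \ref{key} also gives a Gaffney inequality in $\BMO$, by way of Cartan's formula.

\begin{proposition}\label{grad}
If $U\in\WT(\Omega)$ and $Z=\|(U,dU,\ds U)\|_{\BMO}$ is finite, then $\|\nabla U\|_{\BMO}\le C(\Omega,N)Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{gaffney}(a), $\|U\|_{W^{1,2}}\le CZ$. Let $Q_{s}$ be the supremum of $r^{s}m(U;\Omega_{r}(x))$ over $x\in\Omega$ and $r\le1$. It is enough to show that
\begin{equation}\label{gradclaim}
\|\nabla U\|_{(s)}\le C(Z+Q_{s})\qquad\text{for }s\in\{0,\tfrac12\}.
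\end{equation}
Indeed, $Q_{1/2}\le CZ$ by Lemma \ref{osc}(a). So \eqref{gradclaim} with $s=\frac12$ and Lemma \ref{osc}(c) give $Q_{0}\le\|U\|_{\infty}\le CZ$, and \eqref{gradclaim} with $s=0$ is then the assertion.

Let $X$ be a $C^{1}$ vector field on $\R^{n}$ which is tangent to $\partial\Omega$. By \eqref{anti}, $\nu\wedge(X\ip U)=-X\ip(\nu\wedge U)=0$ on $\partial\Omega$. Again by \eqref{anti},
\begin{align*}
w&:=d(X\ip U)=\partial_{X}U-X\ip dU+P_{1}U,\\
v&:=-\ds(X\wedge U)=\partial_{X}U+X\wedge\ds U+P_{2}U,
\end{align*}
where $P_{1},P_{2}$ are bounded matrix fields built from $\nabla X$. We have $dw=0$ and $\ds v=0$, and $w\in\WT(\Omega)$ by (T2) and (T3). The term $\partial_{X}U$ cancels in $F:=w-v$. Since $\|P_{i}U\|_{(s)}\le C(Z+Q_{s})$, Lemma \ref{osc}(b) gives $\|F\|_{(s)}\le C(Z+Q_{s})$. Theorem \ref{key} with $A=I$ now bounds $w$, and hence
\[
\|\partial_{X}U\|_{(s)}\le C(Z+Q_{s}).
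\]

Extend $\nu$ to a $C^{1}$ vector field on $\R^{n}$ and take $X=e_{i}-\nu_{i}\nu$. This bounds $Y_{i}=\partial_{i}U-\nu_{i}\partial_{\nu}U$. It remains to note that
\[
\partial_{\nu}U=\sum_{i}\nu_{i}Y_{i}+\nu\ip\Big(dU-\sum_{i}e_{i}\wedge Y_{i}\Big)-\nu\wedge\Big(\ds U+\sum_{i}e_{i}\ip Y_{i}\Big).
\]
Indeed, the first sum is $(1-|\nu|^{2})\partial_{\nu}U$ and the two brackets are $\nu\wedge\partial_{\nu}U$ and $-\nu\ip\partial_{\nu}U$, so the identity follows from \eqref{anti}. Lemma \ref{osc}(b) gives \eqref{gradclaim}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{exist}
Let $A,B$ be elliptic, $F,G\in L^{2}$, $u_{0}\in W^{d,2}$ and $\lambda=0$. Then \eqref{HM} has a weak solution with $\|u\|_{2}\le C\|(F,G,u_{0},du_{0})\|_{2}$. Weak solutions are unique if and only if $\mathcal{H}^{k}_{T}=\{0\}$.
\end{lemma}

\begin{proof}
The Lax-Milgram theorem on $\mathcal{E}^{k+1}$ gives $\alpha$ as in Proposition \ref{gaffney}(b) with $A(du_{0}+d\alpha)-F\perp\mathcal{E}^{k+1}$. On $\mathcal{E}^{k}$ it gives $\beta\in\mathcal{E}^{k}$ with $B(u_{0}+\alpha+\beta)-G\perp\mathcal{E}^{k}$. Then $u=u_{0}+\alpha+\beta$ is a solution with the stated bound.

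For zero data, testing the first equation with $u$ gives $du=0$. So the solutions are exactly the $u\in\mathcal{Z}^{k}$ with $Bu\perp\mathcal{E}^{k}$. By Lax-Milgram, each class in $\mathcal{Z}^{k}/\mathcal{E}^{k}$ contains exactly one of them. Thus the solution space is isomorphic to $\mathcal{Z}^{k}/\mathcal{E}^{k}$ for every $B$, and for $B=I$ it is $\mathcal{H}^{k}_{T}$.
\end{proof}

\section{Main results}\label{secMR}

In this section $A,B\in L^{\infty}\cap\VL(\Omega)$ are uniformly Legendre elliptic and act on $\varLambda^{k+1}$ and $\varLambda^{k}$, respectively. Constants depend only on $n,k,N,\Omega,\lambda$, on $\Theta^{A},\Theta^{B}$, and on the bounds and ellipticity constants of $A$ and $B$.

\begin{theorem}\label{thmAB}
Let $\lambda\in\R$, $F\in\BMO(\Omega;\varLambda^{k+1})$ and $G,u_{0}\in\BMO(\Omega;\varLambda^{k})$, with $du_{0}\in\BMO$. Then every weak solution of \eqref{HM} satisfies $u,du\in\BMO$ and
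\[
\|(u,du)\|_{\BMO}\le C\left(\|u\|_{2}+\|(F,G,u_{0},du_{0})\|_{\BMO}\right).
\]
For $\lambda=0$ a weak solution exists, and it is unique if and only if $\mathcal{H}^{k}_{T}=\{0\}$.
\end{theorem}

\begin{proof}
Put $U=u-u_{0}$, $F'=F-A\,du_{0}$ and $G'=G-Bu_{0}$. By Lemma \ref{osc}(b), $\|(F',G')\|_{\BMO}\le C\|(F,G,u_{0},du_{0})\|_{\BMO}$. The equations become
\begin{equation}\label{shifted}
\ds(A\,dU-F')=\lambda(BU-G'),\qquad\ds(BU-G')=0.
\end{equation}
Testing the first one with $U$, by (T3), gives
\begin{equation}\label{energy}
\|dU\|_{2}\le C\|F'\|_{2}+C|\lambda|^{1/2}\|(U,G')\|_{2}.
\end{equation}
Let $\mathcal{A}$ act as $B$ on $\varLambda^{k}$, as $A$ on $\varLambda^{k+1}$, and as the identity in all other degrees. Put $w=U+dU\in\WT(\Omega)$ and $\mathcal{F}=G'+F'$. By \eqref{shifted},
\[
dw=dU,\qquad\ds(\mathcal{A}w-\mathcal{F})=\lambda(BU-G').
\]
Both right hand sides are bounded pointwise by $C(|w|+|\mathcal{F}|)$. Theorem \ref{key} with $s=0$ and \eqref{energy} give the estimate. The last assertion is Lemma \ref{exist}.
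\end{proof}

\begin{remark}
Theorem 27 of \cite{KS} is stated with $u\in W^{1,2}$. This should be read as $u\in W^{d,2}$, which is what the proof there produces. To see that no more is true, take $k=1$, $A=I$, $B=I$, $\lambda=0$, $F=0$, $u_{0}=0$ and $G=d\varphi$, where $\varphi$ is Lipschitz, compactly supported in $\Omega$ and not in $W^{2,2}$. The solutions are $d\varphi+h$ with $h\in\mathcal{H}^{1}_{T}$, and none of them is in $W^{1,2}$. Note also that we allow $\lambda$ of either sign, so the sign convention for $\ds$ plays no role.
\end{remark}

\begin{theorem}\label{thmA}
Let $F\in\BMO(\Omega;\varLambda^{k+1})$, and let $u_{0}\in W^{1,2}(\Omega;\varLambda^{k})$ with $\nabla u_{0}\in\BMO$. Then the system
\begin{equation*}
\left\lbrace\begin{aligned}
\ds(A(x)du)&=\ds F&&\text{ in }\Omega,\\
\ds u&=0&&\text{ in }\Omega,\\
\nu\wedge u&=\nu\wedge u_{0}&&\text{ on }\partial\Omega
\end{aligned}\right.
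\end{equation*}
has a weak solution, which is unique if and only if $\mathcal{H}^{k}_{T}=\{0\}$. Every weak solution is in $W^{1,2}$ and satisfies
\begin{align}
\|du\|_{\BMO}&\le C\|(F,du_{0})\|_{\BMO},\label{estdu}\\
\|\nabla u\|_{\BMO}&\le C\left(\|u\|_{2}+\|(F,\nabla u_{0})\|_{\BMO}\right).\label{estgrad}
\end{align}
\end{theorem}

\begin{proof}
This is \eqref{HM} with $B=I$, $G=0$ and $\lambda=0$, so Lemma \ref{exist} settles existence and uniqueness. Keep the notation of the previous proof. The form $w=dU\in\WT(\Omega)$ satisfies $dw=0$ and $\ds(\mathcal{A}w-F')=0$. So Theorem \ref{key} and \eqref{energy} give \eqref{estdu}.

By Lemma \ref{osc}(c), $\|u_{0}\|_{\BMO}\le C(\|u_{0}\|_{2}+\|\nabla u_{0}\|_{\BMO})$. Hence Theorem \ref{thmAB} bounds $U$ and $dU$ in $\BMO$. Since $\ds U=-\ds u_{0}$, Proposition \ref{grad} gives \eqref{estgrad} with an extra term $C\|u_{0}\|_{2}$ on the right.

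It remains to remove this term. If $k=n$, then $\ds u=0$ means $\nabla u=0$ and there is nothing to prove. If $k<n$, apply (T3) to $U$ and $x\wedge u_{0}$. As $|\ds(x\wedge u_{0})+(n-k)u_{0}|\le C|\nabla u_{0}|$, we get
\[
\Big|\int_{\Omega}\langle u-u_{0};u_{0}\rangle\Big|\le C\|dU\|_{2}\|u_{0}\|_{2}+C\|u-u_{0}\|_{2}\|\nabla u_{0}\|_{2}.
\]
By Young's inequality, $\|u_{0}\|_{2}\le C\|(u,dU,\nabla u_{0})\|_{2}$. Together with \eqref{energy}, this proves \eqref{estgrad}.
\end{proof}

\begin{remark}
If $\lambda=0$ and $\mathcal{H}^{k}_{T}=\{0\}$, the bound in Lemma \ref{exist} removes $\|u\|_{2}$ from both theorems. For \eqref{estgrad}, first subtract from $u$ and $u_{0}$ the mean of $u_{0}$ on each component of $\Omega$, and use Poincar\'e's inequality.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thmMaxwell}}]
The field $\mu^{-1}$ is elliptic. From $\mu^{-1}-(\mu)_{S}^{-1}=\mu^{-1}((\mu)_{S}-\mu)(\mu)_{S}^{-1}$ we get $\Theta^{\mu^{-1}}\le C\Theta^{\mu}$. Identify $\mathbb{C}$ with $\R^{2}$, and identify $1$-forms and $2$-forms with vector fields. Then $d$ on $1$-forms and $\ds$ on $2$-forms are both $\curl$, and $\ds$ on $1$-forms is $-\operatorname{div}$. The equations read
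\[
-i\omega H=\mu^{-1}(\curl E-J_{m}),\qquad\curl(-i\omega H)=\omega^{2}\big(\varepsilon E-\tfrac{i}{\omega}J_{e}\big),
\]
and the second shows that $\varepsilon E-\frac{i}{\omega}J_{e}$ is divergence free. Thus $u=E$ solves \eqref{HM} with $k=1$, $N=2$ and
\[
A=\mu^{-1},\quad B=\varepsilon,\quad\lambda=\omega^{2},\quad F=\mu^{-1}J_{m},\quad G=\tfrac{i}{\omega}J_{e},\quad u_{0}=E_{0}.
\]
Lemma \ref{osc}(b) bounds $F$ in $\BMO$, so Theorem \ref{thmAB} bounds $E$ and $\curl E$. The formula for $H$ and Lemma \ref{osc}(b) then bound $H$.
\end{proof}

\end{document}
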